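\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calG}{{\mathcal G}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Irrational rays at rational points]{Irrational nef rays on blowups of the plane at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that irrational nef rays of self-intersection zero on blowups of the plane do not require very general points. For every $s\ge 10$, almost all $s$-tuples of points with rational coordinates give such rays meeting the canonical class positively, and a positive proportion give De Fernex negative ones.
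\end{abstract}

\maketitle

\section*{Introduction}

A \emph{configuration} over a field $\Bbbk$ is an $s$-tuple $x=(p_1,\dots,p_s)$ of distinct points of $\bbP^2(\Bbbk)$; throughout, $s\ge 10$. We write $X(x)$ for the blowup of the plane at these points, taken over the algebraic closure of $\Bbbk$. The class $H$ of a line and the exceptional classes $E_1,\dots,E_s$ are a basis of its Picard group, and span a real vector space $N$ which we regard as independent of $x$. The symbol $\calL_d(m_1,\dots,m_s)$ stands for the class $dH-\sum m_iE_i\in N$, of \emph{degree} $d$ and \emph{multiplicities} $m_i$. Exponents indicate repetitions, and final zeros may be omitted. The canonical class is $K_s=-\calL_3(1^s)$.

A ray in $N$ is \emph{irrational} if it contains no nonzero integral class. Following \cite{CHMR}, an irrational ray of self-intersection zero which is nef on $X(x)$ is called \emph{wonderful}; it lies on the boundary of both the nef cone and the Mori cone. To exclude rays that come from fewer points, we also require all the multiplicities of a wonderful ray to be positive. A ray $R$ is \emph{De Fernex negative} if $R\cdot F_s<0$, where $F_s=\sqrt{s-1}\,H-\sum E_i$. In positive degree this forces $R\cdot K_s>0$, and for $s=10$ the two conditions agree. The Strong $\Delta$-Conjecture (see \cite{dF}, \cite{CHMR}) predicts that, for very general complex points, every De Fernex negative ray of positive degree and self-intersection zero is nef.

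For very general complex points, Ciliberto, Miranda and Ro\'e \cite[Theorem 1]{CMR} found wonderful rays for $s\ge 10$, wonderful rays with $R\cdot K_s>0$ for $s\ge13$, and De Fernex negative ones for $s=14$, $s=n^2+4\ge 13$ and $s=n^2+2\ge18$. They later obtained $8$-dimensional families \cite{CMR2}. Laface and Ugaglia \cite{LU} reached $R\cdot K_s>0$ for $s=10$; see also \cite{MMSZ}. The recent proof of Nagata's conjecture \cite{OAI} (see \cite{T} for an exposition) shows that the Nagata ray $\sqrt s\,H-\sum E_i$, which is De Fernex negative, is wonderful for each nonsquare $s\ge10$.

Each of these results discards countably many subvarieties of the space of configurations. This reflects a real phenomenon: nefness of an irrational class is not a Zariski open condition, even for ten points of the plane \cite{L}. Since $\bbQ$ is countable, these statements do not apply to any given configuration of rational points. The familiar examples over number fields and finite fields, such as the surfaces with large automorphism groups in \cite{CD}, have their points in special position and their rays in $K_s^\perp$.

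We prove all three assertions of \cite[Theorem 1]{CMR} for points defined over $\bbQ$, and in the whole range $s\ge 10$. The \emph{density} of a subset of $\bbP^2(\bbQ)^s$ is the limit, for $T\to\infty$, of its proportion among the $s$-tuples of points of height at most $T$.

\begin{theorem}\label{thm:main}
Let $s\ge 10$.
\begin{itemize}
\item[(a)] There is a constant $c_s$ such that, for every finite field $\bbF_q$, the surface $X(x)$ has uncountably many wonderful rays for a proportion at least $1-c_s/q$ of the $x\in\bbP^2(\bbF_q)^s$.
\item[(b)] For all $x$ in a subset of density one of $\bbP^2(\bbQ)^s$, the surface $X(x)$ has uncountably many wonderful rays $R$ with $R\cdot K_s>0$.
\item[(c)] For all $x$ in a subset of positive density of $\bbP^2(\bbQ)^s$, the surface $X(x)$ has uncountably many De Fernex negative wonderful rays. If $s\ge11$, they include all the irrational rays in a nonempty open subset, independent of $x$, of an $8$-dimensional sphere of rays.
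\end{itemize}
\end{theorem}

The spheres in (c) are explicit. For $s=17$, for instance, all the classes
\[
\calL_9(2+a_1,\dots,2+a_{10},2^7),\qquad \textstyle\sum a_i=3,\quad \sum a_i^2=1,
\]
are De Fernex negative, and they are simultaneously nef for a positive proportion of the rational configurations. By semicontinuity, a class which is nef for one complex configuration is nef for a very general one. Thus Theorem \ref{thm:main} contains \cite[Theorem 1]{CMR}.

The theorem leaves some natural questions open. We do not know whether (b) holds on a Zariski open set, whether the density in (c) is one when $s\ge 11$, or whether the Nagata ray is nef for some rational configuration when $s$ is not a square. We do not prove the Strong $\Delta$-Conjecture for any $s$.

As in \cite{CMR}, we first obtain rays in $K_s^\perp$ as limits of Cremona transforms of a nef class. Over a finite field a prescribed infinite sequence of Cremona maps may run into collinear base points, so we let the sequence depend on the configuration. A counting argument shows that most configurations admit uncountably many sequences that never break down. We then lift to characteristic zero. If a negative curve of the reduction does not lift and has a suitable conormal bundle, the reflection in its class takes nef classes of the reduction to nef classes of the lifted surface. For complex families this idea comes from \cite{CDMR} and \cite{P}; it was formulated as a reflection by Dionne and Roth \cite{DR} and is used in \cite{LU}, \cite{MMSZ}. For (b) the negative curve is available at no cost, because over a finite field nine points on a smooth cubic are always the base points of a Halphen pencil. For (c) we use Coble surfaces and curves of higher degree.

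Sections \ref{sec:reflection} and \ref{sec:cremona} set up the reflection and the count. Parts (a), (b) and (c) are then proved in Sections \ref{sec:perp}, \ref{sec:plus} and \ref{sec:dF}, respectively.

\section{Reduction modulo $p$ and reflections}\label{sec:reflection}

For an integral class $C$ with $C^2<0$, consider the reflection
\[
r_C(v)=v-\frac{2\,v\cdot C}{C^2}\,C .
\]
It is an isometry of $N$ defined over $\bbQ$, so it takes irrational rays of self-intersection zero to rays of the same kind.

Let $x$ be a configuration over $\bbQ_p$ whose reduction $\bar x$ modulo $p$ consists of distinct points. Blowing up the corresponding disjoint sections of $\bbP^2_{\bbZ_p}$ gives a smooth projective $\bbZ_p$-scheme $\calX$ with geometric fibers $X(x)$ and $X(\bar x)$. Every integral class comes from a line bundle on $\calX$. By flat base change, its effectivity on a fiber is unaffected by field extensions.

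Let $C$ be a smooth geometrically connected curve in the special fiber, defined over $\bbF_p$, with $C^2=-e<0$. A \emph{lifting of order $n\ge 1$} of $C$ is a closed subscheme $Z\subset\calX$ whose ideal $\calI$ is locally of the form $(p^n,g)$, where $g$ reduces to a local equation of $C$. Such a $Z$ is a Cartier divisor on $\calX\otimes\bbZ/p^n$, flat over $\bbZ/p^n$. The lifting of order one is $C$ itself. The rank two bundle $V_Z=\calI\otimes\calO_C$ has degree $e$, and its section $p^n$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\calO_C\to V_Z\to\calO_C(-C)\to0 .
\end{equation}

We call a rank two bundle on $C$ \emph{balanced} if, over the algebraic closure, its pullback to some smooth connected finite cover of $C$ is an extension of two line bundles of the same degree.

\begin{example}\label{ex:balanced}
Suppose that $C$ has positive genus, over an algebraically closed field of characteristic not $2$. Take a connected \'etale double cover $\pi:C'\to C$, with involution $\iota$, and a point $y\in C'$. The bundle $V=\pi_*\calO_{C'}(ey)$ has degree $e$, and it is balanced because $\pi^*V=\calO_{C'}(ey)\oplus\calO_{C'}(e\,\iota y)$. The constant function $1$ gives a nowhere vanishing section, so $V$ is an extension of $\det V$ by $\calO_C$.

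If $C$ has genus one, every nonsplit extension of a line bundle of degree $1$ by $\calO_C$ is balanced. Indeed it is indecomposable, since a summand of positive degree would split it. So is $\pi_*\calO_{C'}(y)$, being balanced of odd degree. Hence the two differ by a twist \cite[V.2.15]{H}.
\end{example}

The next lemma is a mixed characteristic version of the reflection argument of \cite{P}, \cite{DR}, \cite{LU}.

\begin{lemma}\label{lem:reflection}
Suppose that $V_Z$ is balanced for some lifting $Z$ of $C$. If $A\in N$ is nef on $X(\bar x)$, then $r_C(A)$ is nef on $X(x)$.
\end{lemma}

\begin{proof}
Let $G$ be the class of a curve on $X(x)$ and let $\calM$ be the corresponding line bundle on $\calX$. It has a section $\sigma$ which is not divisible by $p$, and which is therefore nonzero on the special fiber. If $\sigma$ lies in $\calI^\mu\calM$, then $G-\mu C$ is effective or zero on $X(\bar x)$. So there is a largest such $\mu\ge0$, which we fix.

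Then $\sigma$ induces a nonzero section of the vector bundle
\[
\calM\otimes\calI^\mu/\calI^{\mu+1}=\calM\otimes\Sym^\mu(\calI/\calI^2)
\]
on $Z$. Filter this bundle by the powers of $p$. By flatness each graded piece is isomorphic to $\calM|_C\otimes\Sym^\mu V_Z$, so the latter has a nonzero section. On a finite cover of $C$, say of degree $\nu$, it acquires a filtration by line bundles of degree $\nu(G\cdot C+\mu e/2)$. Hence $G\cdot C+\mu e/2\ge0$, and
\[
r_C(A)\cdot G=A\cdot(G-\mu C)+\Big(\mu+\frac{2\,G\cdot C}{e}\Big)A\cdot C\ge0 .\qedhere
\]
\end{proof}

We will verify the hypothesis in two situations.

\begin{lemma}\label{lem:genusone}
Suppose that $p$ is odd, that $C$ has genus one and $C^2=-1$, and that the class of $C$ is not effective on $X(x)$. Then $V_Z$ is balanced for some lifting $Z$ of $C$.
\end{lemma}

\begin{proof}
Let $\calM$ be the line bundle on $\calX$ with the class of $C$. Since $H^0(\calX,\calM)=0$, each group $H^0(\calM/p^n\calM)$ embeds in the torsion subgroup of $H^1(\calX,\calM)$, which is finite. The special fiber has $H^1(\calO)=0$, so its line bundles lift in at most one way modulo $p^n$. A lifting of order $n$ is therefore cut out by a section of $\calM/p^n\calM$, and this section has additive order $p^n$. It follows that there is a lifting $Z$ of maximal order $n$.

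Suppose that \eqref{eq:ext} had a retraction $V_Z\to\calO_C$. The kernel of $\calI\to V_Z\to\calO_C$ would be locally of the form $(p^{n+1},g-up^n)$, where $u$ lifts the image of $g$. It would define a lifting of order $n+1$. So \eqref{eq:ext} does not split, and Example \ref{ex:balanced} applies.
\end{proof}

\begin{lemma}\label{lem:prescribe}
Let $\bar x$ be a configuration over $\bbF_p$, and let $C$ be the strict transform of a smooth plane curve over $\bbF_p$, with $C^2<0$. Let $V$ be an extension of $\calO_C(-C)$ by $\calO_C$ defined over $\bbF_p$. Then there is a congruence class modulo $p^2$ of lifts $x$ of $\bar x$ for which $V_C\cong V$.
\end{lemma}

\begin{proof}
Identify $C$ with the plane curve, let $k$ be its degree, and lift its equation to a form $\Phi$ over $\bbZ_p$. The equations $\Phi$ and $p$ identify the normal bundle of $C$ in $\bbP^2_{\bbZ_p}$ with $\calO_C(k)\oplus\calO_C$. For each point $\bar p_i$ of $\bar x$ on $C$, with lift $p_i$, let $t_i\in\calO_C(k)|_{\bar p_i}$ be the reduction of $\Phi(p_i)/p$. It depends only on $p_i$ modulo $p^2$, and it can be given any value because $C$ is smooth.

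Near $\bar p_i$ choose coordinates $(z,\Phi)$ relative to $\bbZ_p$, with $z(p_i)=0$. On the blowup we have $\Phi=\Phi(p_i)+zg$, and $(p,g)$ is the ideal of $C$. A normal vector taking the values $a$ on $p$ and $b$ on $g$ takes the value $t_ia+zb$ on $\Phi$. Thus $V_C^\vee$ is the sheaf of pairs $(\beta,a)\in\calO_C(k)\oplus\calO_C$ such that $\beta(\bar p_i)=t_i\,a(\bar p_i)$ for all $\bar p_i\in C$. In other words, the class of the dual of \eqref{eq:ext} is the image of $(t_i)$ under the coboundary map of
\[
0\to\calO_C(C)\to\calO_C(k)\to\bigoplus_{\bar p_i\in C}\calO_C(k)|_{\bar p_i}\to0 .
\]
This map is surjective, since $H^1(\calO_C(k))=0$.
\end{proof}

\section{Cremona transformations over finite fields}\label{sec:cremona}

The Cremona--Kantor group $\calG_s$ is the group of isometries of $N$ generated by the permutations of the $E_i$ and the reflection in $\calL_1(1^3)$. It preserves $K_s$ and the integral classes.

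Let $M_q$ be the set of configurations over $\bbF_q$ with no three collinear points, modulo the free action of $\operatorname{PGL}_3(\bbF_q)$. These configurations make up a proportion $1-O(1/q)$ of $\bbP^2(\bbF_q)^s$. For $w\in\calG_s$ and $x,y\in M_q$, we write $y=\phi_w(x)$ if there is an isomorphism $X(x)\to X(y)$ whose pullback on $N$ is $w$. In that case
\begin{equation}\label{eq:transport}
A\text{ is nef on }X(y)\quad\Longrightarrow\quad wA\text{ is nef on }X(x).
\end{equation}
An isomorphism acting trivially on $N$ comes from a projectivity. This projectivity takes a frame over $\bbF_q$ to another, so it is defined over $\bbF_q$. Hence each of $x$ and $y$ determines the other, and $\phi_w$ is a partially defined injective map on $M_q$, with inverse $\phi_{w^{-1}}$.

\begin{lemma}\label{lem:defined}
For fixed $w\in\calG_s$, the map $\phi_w$ is undefined at only $O(|M_q|/q)$ points.
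\end{lemma}

\begin{proof}
Let $b(w)$ be the number of such points. The map $\phi_{ww'}$ extends $\phi_{w'}\circ\phi_w$, so injectivity gives $b(ww')\le b(w)+b(w')$. It thus suffices to treat the generators. For a permutation, $b=0$. For the reflection in $\calL_1(1^3)$, apply the quadratic transformation based at $p_1,p_2,p_3$. The new configuration has no three collinear points, provided that no six points of $x$ lie on a conic. Any five points of $x$ lie on a unique conic, which has $q+1$ rational points, so this excludes a proportion $O(1/q)$.
\end{proof}

\begin{lemma}\label{lem:core}
Fix involutions $w_1,\dots,w_5\in\calG_s$. There is a subset $M'_q\subset M_q$, whose complement has $O(|M_q|/q)$ elements, with the following property. For each $x\in M'_q$ there are at least three indices $i$ such that $\phi_{w_i}(x)$ is defined and lies in $M'_q$.
\end{lemma}

\begin{proof}
Write $\phi_i=\phi_{w_i}$. Delete elements of $M_q$ one at a time, subject to this rule: $x$ may be deleted if there are at most two indices $i$ for which $\phi_i(x)$ is defined and not yet deleted. When no further deletion is possible, the remaining set $M_q'$ has the required property. Let $S$ be the set of deleted elements.

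Consider the $5|S|$ pairs $(x,i)$ with $x\in S$. Let $u$ be the number of those with $\phi_i(x)$ undefined. Call one of the other pairs \emph{backward} if $\phi_i(x)$ was deleted strictly before $x$, and \emph{forward} otherwise. By the rule there are at most $2|S|$ forward pairs. Since $\phi_i$ is its own inverse, $(x,i)\mapsto(\phi_i(x),i)$ maps backward pairs injectively to forward pairs. Hence $5|S|\le u+4|S|$, that is, $|S|\le u$. Lemma \ref{lem:defined} now gives the bound.
\end{proof}

We will use the following elements of $\calG_s$.

\begin{example}\label{ex:roots}
Put $f=\calL_3(1^9)$, $f'=\calL_3(1^8,0,1)$ and $\rho=E_1-E_2$. For $n\in\bbZ$ let
\[
\beta_n=f'+n\rho+(n^2-1)f .
\]
These classes involve only the first ten points, and
\[
\beta_n\cdot K_s=0,\qquad \beta_n\cdot H=3n^2,\qquad \beta_m\cdot\beta_n=(m-n)^2-2 .
\]
The class $f+\rho=\calL_3(0,2,1^7)$ is in the $\calG_s$-orbit of $\calL_1(1^3)$, so $r_{f+\rho}\in\calG_s$. We have $r_\rho(\beta_n)=\beta_{-n}$ and $r_{f+\rho}(\beta_n)=\beta_{1-n}$. Thus each $\beta_n$ is in the orbit of $\beta_0=E_9-E_{10}$, and $r_{\beta_n}\in\calG_s$.
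\end{example}

\begin{example}\label{ex:spread}
There is $w_0\in\calG_s$ such that all the multiplicities of $w_0H$ are positive. If $s=2n+1$, a de Jonqui\`eres map gives $\calL_{n+1}(n,1^{2n})$. If $s=2n+2$, one more quadratic map, based at the last three points, turns this class into $\calL_{2n}(n,1^{2n-2},n^2,n-1)$.
\end{example}

\section{Wonderful rays in $K_s^\perp$ over finite fields}\label{sec:perp}

Consider the $8$-dimensional sphere
\[
\Sigma=\Big\{\calL_1(a_1,\dots,a_{10})\ :\ \sum a_i=3,\ \sum a_i^2=1\Big\}\subset N .
\]
Its elements satisfy $A^2=A\cdot K_s=0$, and all but countably many of them span irrational rays. By the Cauchy--Schwarz inequality, two classes of positive degree and non-negative self-intersection meet non-negatively. They are orthogonal only if they are proportional and have self-intersection zero. The following consequence is essentially due to de Fernex \cite{dF}.

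\begin{lemma}\label{lem:sphere}
Let $A\in\Sigma$, and let $G$ be an integral class with $G^2=G\cdot K_s=-1$. Suppose that $G$ has positive degree, or is one of $E_1,\dots,E_{10}$. Then $A\cdot G\ge0$, with strict inequality if $A$ is irrational.
\end{lemma}

\begin{proof}
If $G$ has a nonzero multiplicity beyond the tenth, let $G'$ be obtained by erasing all such multiplicities. Otherwise let $G'=G+\calL_3(1^{10})$. In both cases $G'$ is integral of positive degree, $G'^2\ge0$, and $A\cdot G=A\cdot G'$.
\end{proof}

\begin{proposition}\label{pro:finite}
For all but $O(|M_q|/q)$ of the $x\in M_q$, uncountably many elements of $\Sigma$ are nef on $X(x)$.
\end{proposition}

\begin{proof}
For $1\le i\le5$ put $\alpha_i=\beta_{3i}$ and $w_i=r_{\alpha_i}$. Let $x$ belong to the set $M_q'$ of Lemma \ref{lem:core}. Call an infinite sequence $i_1,i_2,\dots$ of indices \emph{reduced} if consecutive terms are different. There are uncountably many reduced sequences for which $\phi_{w_{i_1}},\phi_{w_{i_2}},\dots$ can be applied to $x$ in succession, since at each step at least two choices keep us in $M_q'$. For such a sequence, \eqref{eq:transport} shows that all the classes
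\[
H_n=w_{i_1}\cdots w_{i_n}H
\]
are nef on $X(x)$.

Let $Q$ be the compact set of rays of positive degree and non-negative self-intersection. Let $D_i\subset Q$ be the closed subset of those meeting $\alpha_i$ non-positively. For $i\ne j$ the class $\alpha_i+\alpha_j$ has positive degree and self-intersection at least $10$, so $D_i\cap D_j=\emptyset$. The ray of $H$ lies in no $D_i$, and $w_i$ maps $Q\setminus D_i$ into $D_i$. It follows that, for $n>m\ge0$, the ray of $H_n$ lies in the closed set
\begin{equation}\label{eq:nested}
w_{i_1}\cdots w_{i_m}(D_{i_{m+1}}),
\end{equation}
while the ray of $H_m$ does not.

In particular the $H_n$ are distinct. As they are integral with $H_n^2=1$, their degrees tend to infinity. Let $A$ be an accumulation point of the classes $H_n/(H_n\cdot H)$. It is nef on $X(x)$, has degree one, and satisfies $A^2=0$. It lies in the span of the $\alpha_i$, because each $H_n-H$ does. Hence $A\in\Sigma$.

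Finally, the ray of $A$ lies in all the sets \eqref{eq:nested}. If two reduced sequences first differ at place $m+1$, the corresponding sets \eqref{eq:nested} are disjoint. So different sequences give different classes $A$.
\end{proof}

\begin{corollary}\label{cor:a}
For a proportion $1-O(1/q)$ of the $x\in\bbP^2(\bbF_q)^s$, the surface $X(x)$ has uncountably many wonderful rays in $K_s^\perp$.
\end{corollary}

\begin{proof}
Take $w_0$ as in Example \ref{ex:spread}. By Lemma \ref{lem:defined} and the injectivity of $\phi_{w_0}$, for a proportion $1-O(1/q)$ of the $x$ the configuration $\phi_{w_0}(x)$ is defined and satisfies the conclusion of Proposition \ref{pro:finite}. Then $w_0A$ is nef on $X(x)$ for uncountably many irrational $A\in\Sigma$. The $i$-th multiplicity of $w_0A$ is $A\cdot w_0^{-1}E_i$. It is positive by Lemma \ref{lem:sphere}, since $w_0^{-1}E_i$ has degree $E_i\cdot w_0H>0$.
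\end{proof}

\section{Wonderful rays in $K_s^+$ over $\bbQ$}\label{sec:plus}

We now move these rays into the half-space $K_s^+$ of classes meeting $K_s$ positively. To apply Lemma \ref{lem:genusone} we need a suitable curve on the reduction, and it turns out that most reductions contain one.

We use the following fact, valid in any characteristic \cite[Proposition 2.2]{CD}. Let $Y$ be the blowup of the plane at nine smooth points of an irreducible cubic, and let $B$ be the strict transform of the cubic. If $\calO_B(B)$ has finite order $h$, then $|hB|$ is a pencil without base points, called a \emph{Halphen pencil}. It defines a relatively minimal genus one fibration with no multiple fiber other than $hB$. Outside characteristics $2$ and $3$ its general fiber is smooth.

\begin{proposition}\label{pro:halphen}
For a proportion $1-O(1/p)$ of the $\bar x\in\bbP^2(\bbF_p)^s$, the surface $X(\bar x)$ contains a smooth connected curve $C$ of genus one, defined over $\bbF_p$, of class $\calL_{3h}(h^9,1)$ for some $h$ with $2\le h\le 2p+2$.
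\end{proposition}

\begin{proof}
We may assume that $p$ is large. Outside the zeros of a fixed nonzero polynomial with integer coefficients, the first nine points lie on a unique cubic, which is smooth. This excludes a proportion $O(1/p)$. Define $Y$ and $B$ as above. The bundle $\calO_B(B)$ has degree zero and is defined over $\bbF_p$, so by the Hasse bound it has order $h\le2p+2$. Since the cubic is unique, $h\ge2$.

The Euler number of $Y$ is $12$, so the singular fibers of the Halphen pencil other than $hB$ have at most $12$ geometric components altogether. Any component of any fiber contains at most $2p+2$ points of $Y(\bbF_p)$. Indeed, either it is defined over $\bbF_p$ and has arithmetic genus at most one, or its rational points lie on a conjugate component, which it meets at most twice.

So, after excluding $O(p)$ positions for each of $\bar p_{10},\dots,\bar p_s$ in turn, the fiber through $\bar p_{10}$ is smooth and contains none of $\bar p_{11},\dots,\bar p_s$. Its strict transform is the required curve.
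\end{proof}

Recall that the rational points of the plane, ordered by height, are equidistributed in $\bbP^2(\bbZ/p^n)$, and that a proper Zariski closed subset of $(\bbP^2)^s$ has density zero.

\begin{corollary}\label{cor:b}
For all $x$ in a subset of density one of $\bbP^2(\bbQ)^s$, the surface $X(x)$ has uncountably many wonderful rays in $K_s^+$.
\end{corollary}

\begin{proof}
Fix an odd prime $p$. For each $h$, the complex configurations for which $\calL_{3h}(h^9,1)$ is effective form a closed subset. It is a proper one: take nine points on a smooth cubic $B$ with $\calO_B(B)$ of infinite order, so that $|hB|=\{hB\}$, and take $p_{10}\notin B$. Discard these subsets for $h\le2p+2$. Discard also the $x$ whose reduction fails the conclusion of Corollary \ref{cor:a} or of Proposition \ref{pro:halphen}. What remains has density $1-O(1/p)$.

Let $x$ be one of the remaining configurations. Let $A=\calL_d(a_1,\dots,a_s)$ span a wonderful ray of $X(\bar x)$ in $K_s^\perp$, and let $C$ be as in Proposition \ref{pro:halphen}. We have $C^2=-1$ and $C\cdot K_s=1$, so by Lemmas \ref{lem:reflection} and \ref{lem:genusone} the class
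\[
r_C(A)=A+2(A\cdot C)\,C
\]
is nef on $X(x)$. From $3d=\sum a_i$ and $h\ge2$ we get
\[
A\cdot C=h(a_{10}+\dots+a_s)-a_{10}>0 .
\]
Therefore $r_C(A)$ has positive multiplicities, and $r_C(A)\cdot K_s=2A\cdot C>0$. It spans a wonderful ray, and distinct rays $A$ give distinct rays $r_C(A)$.

The set of $x$ with the stated property thus has lower density at least $1-O(1/p)$, with a constant depending only on $s$. Letting $p\to\infty$ finishes the proof.
\end{proof}

\section{De Fernex negative wonderful rays over $\bbQ$}\label{sec:dF}

Since $F_{10}=-K_{10}$, Corollary \ref{cor:b} already gives De Fernex negative rays for $s=10$. For $s\ge11$ the multiplicities must be closer to one another, so we will reflect in a plane curve that passes through most of the points. The first ten points will be chosen so that all of $\Sigma$ is nef modulo $p$.

A \emph{Coble set} is the set of nodes of an irreducible plane sextic with ten nodes. It is \emph{unnodal} if its blowup contains no smooth rational curve of self-intersection $-2$. We use the following theorem of Coble, for which we refer to \cite[Section 3]{CD}. Over an algebraically closed field of characteristic other than $2$ or $3$, a Coble set is unnodal if and only if
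\begin{itemize}
\item no three of its points are collinear, and no six lie on a conic;
\item no cubic passes through eight of them and is singular at one of the eight;
\item no quartic passes through all ten and has a triple point at one of them.
\end{itemize}
In characteristic zero, these conditions hold on a nonempty open subset of the irreducible $17$-dimensional family of such sextics.

\begin{lemma}\label{lem:coble}
\begin{itemize}
\item[(a)] If the first ten points of $x$ form an unnodal Coble set, then every $A\in\Sigma$ is nef on $X(x)$.
\item[(b)] There is an unnodal Coble set $p_1,\dots,p_{10}$ over $\overline\bbQ$ with the following property. If $k\ge3$, $1\le j\le10$ and $(k,j)\ne(3,10)$, then some smooth plane curve of degree $k$ contains the last $j$ of these points and none of the others.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume $s=10$. The strict transform of the sextic has class $-2K_{10}$ and is orthogonal to $A$. Any other irreducible curve $G$ has $G\cdot K_{10}\le0$. If $G^2\ge0$, then $A\cdot G\ge0$. Otherwise, adjunction and the unnodal hypothesis give $G^2=G\cdot K_{10}=-1$, and Lemma \ref{lem:sphere} applies.

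(b) By B\'ezout's theorem no cubic contains a Coble set. For an unnodal one, the cubic $B$ through $p_2,\dots,p_{10}$ is therefore unique. By the conditions above, it is irreducible and smooth at these nine points. Intersecting with the sextic gives $\calO_B(6)\cong\calO_B(2p_2+\dots+2p_{10})$. Singular cubics with nine points satisfying this relation depend on at most $8+8$ parameters, and the associated Halphen pencil has only finitely many members with ten nodes. Since $16<17$, we can choose the set so that $B$ is smooth.

The ten points impose independent conditions on cubics. Their ideal sheaf is thus $4$-regular, and by Bertini's theorem they lie on a smooth curve of each degree $k\ge4$. So in every case the system of curves of degree $k$ through the last $j$ points has a smooth member. By independence, its general member misses the other points.
\end{proof}

\begin{proposition}\label{pro:sphere}
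Let $s\ge11$, and let $k,j$ be as in Lemma \ref{lem:coble}(b). Put $n=s-10+j$, $e=n-k^2$ and $C=\calL_k(0^{10-j},1^n)$. Assume that $e>0$, and that either $k=3$ or $s-10\ge(k-1)(k-2)$. Then, for all $x$ in a subset of positive density of $\bbP^2(\bbQ)^s$, every class in $r_C(\Sigma)$ is nef on $X(x)$.
\end{proposition}

\begin{proof}
We first work over $\overline\bbQ$. Take the points and the curve of Lemma \ref{lem:coble}(b), and denote this curve also by $C$. Let $V=\pi_*\calO_{C'}(ey)$ be as in Example \ref{ex:balanced}. We claim that there are distinct points $p_{11},\dots,p_s\in C$, different from $p_1,\dots,p_{10}$, with
\begin{equation}\label{eq:det}
\calO_C(p_{11-j}+\dots+p_s)\otimes\calO_C(-k)\cong\det V .
\end{equation}
This asks $p_{11}+\dots+p_s$ to lie in a given complete linear series of degree $s-10$. If $s\ge12$, that degree is at least twice the genus of $C$, so the series has no base points and a general member will do. If $s=11$, then $k=3$ and $e=1$. The series is a single point, which moves with $y$, and a general $y$ will do.

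On the blowup at $p_1,\dots,p_s$, the left side of \eqref{eq:det} is $\calO_C(-C)$. So $V$ is a balanced extension of $\calO_C(-C)$ by $\calO_C$.

The sextic, the points, the cover $C'\to C$, the point $y$ and the isomorphism \eqref{eq:det} are all defined over some number field. At all but finitely many of its primes they reduce to objects with the same properties. In particular the Coble set stays unnodal, since this amounts to finitely many open conditions. Infinitely many of these primes have a prime residue field $\bbF_p$. Fix one, and let $\bar x$ be the reduced configuration.

By Lemma \ref{lem:coble}(a), all of $\Sigma$ is nef on $X(\bar x)$. By Lemma \ref{lem:prescribe}, the bundle $V_C$ is balanced for all lifts $x$ of $\bar x$ in some congruence class modulo $p^2$. The rational configurations in this class have positive density, and Lemma \ref{lem:reflection} applies to each of them.
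\end{proof}

It remains to choose $k$ and $j$.

\begin{proposition}\label{pro:numerics}
For every $s\ge11$ there are $k,j$ satisfying the hypotheses of Proposition \ref{pro:sphere}, and $A\in\Sigma$, such that $r_C(A)$ is De Fernex negative.
\end{proposition}

\begin{proof}
Suppose first that $s\ge30$, and take $j=1$, so that $n=s-9\ge21$. The intervals $[k^2+4k,\,k^2+8k]$ with $k\ge3$ cover all integers from $21$ on. Choose such a $k$ whose interval contains $n$. Then $4k\le e\le8k$, and the hypotheses hold. For $A=\frac13\calL_3(1^9)$ we find
\[
3\,r_C(A)=\calL_{3+k\tau}(1^9,\tau^n),\qquad \tau=\frac{6k}{e}\in\Big[\frac34,\frac32\Big].
\]
This class has self-intersection zero, so $(3+k\tau)^2=9+n\tau^2$. It is De Fernex negative because
\[
(9+n\tau)^2-(s-1)(9+n\tau^2)=9+n(4\tau-3)(3-2\tau)>0 .
\]

Now let $11\le s\le29$. For $A\in\Sigma$ put $c=A\cdot C$. The sum of the multiplicities of $r_C(A)$, divided by its degree, is
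\[
\lambda=\frac{3e+2nc}{e+2kc},
\]
and we need $\lambda^2>s-1$. We make the following choices.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
s&k&j&A&c&\lambda\\ \hline
11,\dots,14&3&9&\frac1{15}\calL_{15}(9,4^9)&3/5&(21s-156)/(5s-32)\\
15,16&3&8&\frac14\calL_4(2^2,1^8)&1&(5s-37)/(s-5)\\
17,18,19&4&10&\text{any}&1&(5s-48)/(s-8)\\
20&4&9&\frac1{15}\calL_{15}(9,4^9)&8/5&349/79\\
21,\dots,25&4&8&\frac14\calL_4(2^2,1^8)&2&(7s-62)/(s-2)\\
26,\dots,29&5&10&\text{any}&2&(7s-75)/(s-5)
\end{array}
\]
Substituting each value of $s$ shows that the hypotheses of Proposition \ref{pro:sphere} hold and that $\lambda^2>s-1$.
\end{proof}

De Fernex negativity is an open condition. For a class of positive degree and self-intersection zero, it also forces all the multiplicities to be positive, since by Cauchy--Schwarz any $s-1$ of them add up to at most $\sqrt{s-1}$ times the degree. The last two propositions therefore give the following.

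\begin{corollary}\label{cor:c}
For every $s\ge11$ there are a nonempty open subset $\Omega$ of a sphere $r_C(\Sigma)$ and a subset $U\subset\bbP^2(\bbQ)^s$ of positive density such that, for all $x\in U$, every irrational class in $\Omega$ spans a De Fernex negative wonderful ray on $X(x)$.
\end{corollary}

Parts (a) and (b) of Theorem \ref{thm:main} are Corollaries \ref{cor:a} and \ref{cor:b}. Part (c) is Corollary \ref{cor:b} for $s=10$ and Corollary \ref{cor:c} for $s\ge11$.

\end{document}
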